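# A short construction of the vertex test function on a multi-dimensional junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbert and Monneau constructed a vertex test function that replaces $|x-y|^2$ in the doubling of variables for quasi-convex Hamilton–Jacobi equations on a multi-dimensional junction. We give a short, self-contained proof of their theorem. The Hamiltonians are never smoothed, convexified or inverted, and quasi-convexity is needed only in the normal variable. We also prove the version with all constants independent of the error parameter, which is the one the comparison principle uses. An example shows that in this version the equality $G(0,0)=0$ requires a normalization of the data.

## 1. Introduction

### 1.1. Setting

Let $N\ge1$ and $d\ge0$. The junction $J$ consists of $N$ copies $J_1,\dots,J_N$ of $\mathbb R^d\times[0,\infty)$, called sheets, glued along $\Gamma=\mathbb R^d\times\{0\}$. Put $J_i^*=J_i\setminus\Gamma$. For $X=(x',x)$ and $Y=(y',y)$, the squared distance $\operatorname{dist}(X,Y)^2$ is $|x'-y'|^2+(x-y)^2$ if the points lie in a common sheet, and $|x'-y'|^2+(x+y)^2$ otherwise.

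The class $C^1(J)$ consists of the continuous functions whose restrictions to the closed sheets are $C^1$. The gradient $Du$ is $(D'u,\partial_iu)$ on $J_i^*$ and $(D'u,\partial_1u,\dots,\partial_Nu)$ on $\Gamma$. Here $D'$ is the tangential gradient and $\partial_i$ is the normal derivative in $J_i$.

We assume the following about the Hamiltonians $H_i$ and the flux limiter $A$.

**(H)** The functions $H_i:\mathbb R^d\times\mathbb R\to\mathbb R$ and $A:\mathbb R^d\to\mathbb R$ are continuous. For every $i$:

- $s\mapsto H_i(\xi,s)$ is quasi-convex for every $\xi$, that is, its sublevel sets are intervals;
- $H_i(\xi,s)\to+\infty$ as $|s|\to\infty$, locally uniformly in $\xi$;
- $A(\xi)\ge\min_sH_i(\xi,s)$ for every $\xi$.

Let $\pi_i(\xi)$ be the smallest minimizer of $H_i(\xi,\cdot)$. This function is nonincreasing to the left of $\pi_i(\xi)$ and nondecreasing to the right. Define
$$H_i^-(\xi,s)=H_i\big(\xi,\min\{s,\pi_i(\xi)\}\big)=\min_{t\ge0}H_i(\xi,s-t),$$
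$$F(\xi,p)=\max\Big\{A(\xi),\ \max_iH_i^-(\xi,p_i)\Big\}\qquad(p\in\mathbb R^N).$$
Then $H_i^-\le H_i$. Locally in $(\xi,s)$, the minimum over $t$ may be restricted to a fixed compact interval, so $H_i^-$ and $F$ are continuous. Write $H(X,\cdot)=H_i$ for $X\in J_i^*$ and $H(X,\cdot)=F$ for $X\in\Gamma$.

### 1.2. Results

Imbert and Monneau assume (H). They also assume that each $H_i$ is quasi-convex and coercive in all $d+1$ variables, and that $A$ is quasi-convex. Their main theorem [IM, Theorem 1.1] states that for every $\gamma\in(0,1]$ there is a function $G:J^2\to\mathbb R$ with the following properties.

- **(i)** $G\in C(J^2)$, and $G(X,\cdot),\,G(\cdot,Y)\in C^1(J)$ for all $X,Y$.
- **(ii)** $G\ge0=G(0,0)$.
- **(iii)** $0\le G(X,X)-G(0,0)\le\gamma$ for all $X$.
- **(iv)** $G(X,Y)\ge g(\operatorname{dist}(X,Y))$ for a nondecreasing $g:[0,\infty)\to\mathbb R$ with $g(r)/r\to\infty$ as $r\to\infty$.
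- **(v)** For each $K>0$ there is $C_K>0$ such that $|D_XG|+|D_YG|\le C_K$ when $\operatorname{dist}(X,Y)\le K$.
- **(vi)** There are moduli of continuity $(\omega_R)_{R>0}$ such that, when $\operatorname{dist}(X,Y)\le K$,
$$H(Y,-D_YG(X,Y))-H(X,D_XG(X,Y))\le\omega_{C_K}(\gamma C_K).$$

The purpose of (vi) is that its right side tends to $0$ with $\gamma$. We therefore state which quantities are independent of $\gamma$.

**Theorem 1.** *Assume (H). For every $\gamma\in(0,1]$ there is a function $G$ satisfying (i)–(vi), with $C_K$ and $\omega_R$ independent of $\gamma$.*

This contains [IM, Theorem 1.1] as stated. The proof of the comparison principle in [IM, §5.2] needs more: it chooses $K$ in terms of $g$ and then lets $\gamma\to0$, so $g$ should also be independent of $\gamma$. From (ii) and (iii), that proof uses only that $G\ge0$ and that $G$ is uniformly bounded on the diagonal. The next theorem supplies all of this.

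**Theorem 2.** *Assume (H). For every $\gamma\in(0,1]$ there is a function $G$ satisfying (i), (iii)–(vi) and*
$$G\ge0,\qquad G(0,0)\le\gamma,$$
*with $g$, $C_K$ and $\omega_R$ all independent of $\gamma$. If $F(0,0)=A(0)$, one can also take $G(0,0)=0$, so that all of (i)–(vi) hold.*

The condition $F(0,0)=A(0)$ holds whenever $0$ minimizes each $H_i(0,\cdot)$. In the Hamilton–Jacobi equation this can always be arranged by subtracting $\pi_i(0)x$ from the unknown on $J_i$. For $d=0$ this is the usual normalization [IM1, Lemma 3.1], [GK]. The condition cannot simply be dropped.

**Proposition 3.** *Let $H_i(\xi,s)=|\xi|^2+(s-2)^2$ for all $i$, and $A(\xi)=|\xi|^2+2$. There is no family $(G_\gamma)_{0<\gamma\le1}$ satisfying (i)–(vi) with $g$, $C_K$ and $\omega_R$ all independent of $\gamma$.*

### 1.3. Earlier work and what is new

The vertex test function was introduced in [IM1] for $d=0$. Also for $d=0$, Guerand and Koumaiha [GK] use a related minimal action to prove error estimates.

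For general $d$, the only construction I know is that of [IM, §§3–4], which takes twelve lemmas and a proposition. For smooth, strictly convex data, it maximizes a linear function over common level sets of the Hamiltonians. It proves differentiability through Karush–Kuhn–Tucker conditions and a case analysis of the multipliers, and then smooths the result near $\{x=y\}$. Quasi-convex data are reached by a convexification and a further approximation.

Later work proves comparison principles without constructing $G$. Barles, Briani, Chasseigne and Imbert [BBCI] give a simpler proof for two sheets, using a test function tuned to one tangential gradient and one level of the Hamiltonians. Lions and Souganidis [LS] and Forcadel, Imbert and Monneau [FIM] use blow-up arguments that allow nonconvex Hamiltonians. The book [BC] gives a systematic account, including Hamiltonians that are quasi-convex only in the normal direction. These alternative proofs do not produce a function with properties (i)–(vi).

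What is new here is the construction, its weaker hypotheses, and the precise account of the dependence on $\gamma$. The construction in [IM] aims at equality of the two Hamiltonians in (vi). We use the fact that only an inequality is required, so that most normal slopes can simply be taken large.

Section 2 reduces (vi) to three inequalities between slopes. Theorem 1 then follows from an explicit quadratic polynomial. Theorem 2 needs, in addition, one projection onto a convex set and one partition of unity. No result on Hamilton–Jacobi equations is used.

Several ingredients are borrowed. Rounding the kink at $\{x=y\}$ in a region that shrinks at the corner comes from [IM1, IM], as does the use of a supremum of affine functions. One-sided slope inequalities are also exploited in [BBCI]. The gradient formula in Section 4 is Moreau's [Mo], and the selection by partition of unity goes back to Michael [Mi]. The thin corrector in Section 4 is in the spirit of test functions for Neumann problems [Ba].

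## 2. A gluing lemma

The shortest path from $Y$ to $X$ moves tangentially by $z=x'-y'$, towards $\Gamma$ by some $b\ge0$, and away from $\Gamma$ by some $a\ge0$. We build $G$ from functions of
$$W=(z,a,b)\in Q:=\mathbb R^d\times[0,\infty)^2.$$

**Lemma 4.** *Let $\gamma\in(0,1]$ and $L\ge1$. For $1\le i,j\le N$, let $\Psi_{ij}\in C^1(Q)$ be independent of $i$ on $\{a=0\}$ and independent of $j$ on $\{b=0\}$. Suppose that $\Psi_{ij}(0)=0$ and that $\Psi_{ii}(0,t,t)\ge0$ for small $t\ge0$.*

*Suppose also that for each $W\in Q$ there are $\xi\in\mathbb R^d$ and $p,q\in\mathbb R^N$ such that, for all $i,j$,*
$$|(\xi,p_i,q_j)|\le L(1+|W|),\qquad|\nabla\Psi_{ij}(W)-(\xi,p_i,-q_j)|\le\gamma(1+|W|),\tag{S0}$$
$$\max\{A(\xi),H_j(\xi,q_j)\}\le H_i(\xi,p_i),\tag{S1}$$
$$H_j(\xi,q_j)\le\max\{A(\xi),H_j^-(\xi,q_j)\}+\gamma,\tag{S2}$$
$$F(\xi,q)\le F(\xi,p)+\gamma\quad\text{if }a=b=0.\tag{S3}$$

*Then there is a map $W=(z,a,b):J^2\to Q$ with $|z|+a+b\ge\operatorname{dist}(X,Y)$ such that*
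$$G(X,Y)=\Psi_{ij}(W(X,Y))\qquad(X\in J_i,\ Y\in J_j)$$
*is well defined and satisfies $G(0,0)=0$, (i), (iii), (v) and (vi). One can take $C_K=16NL(K+2)$, and $\omega_R$ depending only on the $H_i$ and $A$.*

**Proof.** *Step 1: a smoothed minimum.* Let $h(t)=(1+t^2)/2$ for $|t|\le1$ and $h(t)=|t|$ otherwise. Then $h\in C^1$ and $|h'|\le1$. Both $h(t)-|t|$ and $h(t)-th'(t)$ lie in $[0,\frac12]$.

Let $\delta\in(0,\gamma]$, to be fixed below. On $[0,\infty)^2$ define $\mu(0,0)=0$ and, away from the origin,
$$\mu(x,y)=\frac{x+y-w\,h(t)}2,\qquad w=\delta\tanh(x+y),\qquad t=\frac{x-y}{w}.$$
We have $0\le\min\{x,y\}-\mu\le w/4$. So $\mu$ is continuous, and it is $C^1$ away from the origin. Since $w<x+y$, we have $\mu=\min\{x,y\}$ near every point of the two axes other than the origin. In particular $\mu=0$ on both axes.

Away from the origin, differentiation gives
$$1-\mu_x-\mu_y=\delta\tanh'(x+y)\,\big(h(t)-th'(t)\big)\in[0,\gamma],\qquad\mu_y-\mu_x=h'(t).\tag{1}$$
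Hence $|\mu_x|,|\mu_y|\le1$.

*Step 2: properties (i) and (iii).* For $X\in J_i$ and $Y\in J_j$ put
$$W(X,Y)=\begin{cases}(x'-y',\ x-\mu(x,y),\ y-\mu(x,y))&\text{if }i=j,\\(x'-y',\ x,\ y)&\text{if }i\ne j.\end{cases}$$
The two formulas agree if $X$ or $Y$ lies on $\Gamma$. Moreover $a=0$ if $X\in\Gamma$, and $b=0$ if $Y\in\Gamma$. So $G$ is well defined and continuous, and $G(0,0)=0$.

For each fixed $y\ge0$, the function $\mu(\cdot,y)$ is $C^1$ on $[0,\infty)$; for $y=0$ it vanishes identically. The same holds for $\mu(x,\cdot)$. This proves (i).

We have $W(X,X)=(0,\tau,\tau)$ with $0\le\tau\le\delta/4$. Fix $\delta$ so small that $0\le\Psi_{ii}(0,\tau,\tau)\le\gamma$ for all such $\tau$ and all $i$. This gives (iii).

If $i=j$, then $a+b=w\,h(t)$ lies between $|x-y|$ and $|x-y|+1$. So in all cases
$$\operatorname{dist}(X,Y)\le|z|+a+b,\qquad|W|\le\operatorname{dist}(X,Y)+1.$$

*Step 3: properties (v) and (vi).* Fix $X,Y$ with $\operatorname{dist}(X,Y)\le K$, and take the $\xi,p,q$ attached to $W=W(X,Y)$. Compute $D_XG$ and $-D_YG$ by the chain rule, and then replace every $\nabla\Psi_{kl}(W)$ by $(\xi,p_k,-q_l)$. Call the resulting vectors $V_X$ and $V_Y$. Both have tangential part $\xi$, and their normal parts are as follows.

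| Case | Position | Normal part of $V_X$ | Normal part of $V_Y$ |
|---|---|---|---|
| 1 | $X\in J_i^*,\ Y\in J_j^*,\ i\ne j$ | $p_i$ | $q_j$ |
| 2 | $X\in J_i^*,\ Y\in\Gamma$ | $p_i$ | $q$, with $q_i$ replaced by $p_i$ |
| 3 | $X\in\Gamma,\ Y\in J_j^*$ | $p$, with $p_j$ replaced by $q_j$ | $q_j$ |
| 4 | $X,Y\in\Gamma$ | $p$ | $q$ |
| 5 | $X,Y\in J_i^*$ | $(1-\mu_x)p_i+\mu_xq_i$ | $\mu_yp_i+(1-\mu_y)q_i$ |

The replacement in case 2 occurs because $W=(z,x-y,0)$ when $Y$ moves slightly into $J_i$. Likewise, in case 3, $W=(z,0,y-x)$ when $X$ moves slightly into $J_j$.

In cases 1–4 we have
$$H(Y,V_Y)\le H(X,V_X)+\gamma.$$
Indeed, case 1 follows from (S1), and case 2 from (S1) together with $H_k^-\le H_k$. Case 3 follows from (S2), and case 4 is (S3). In case 5 the two Hamiltonians are the same, and (1) and (S0) give
$$|V_X-V_Y|=(1-\mu_x-\mu_y)\,|p_i-q_i|\le\gamma C_K.$$

It remains to account for the substitution. The tangential parts of $D_XG$ and $-D_YG$ are of the form $\nabla_z\Psi_{kl}(W)$. Each normal component is the scalar product of some $\nabla\Psi_{kl}(W)$ with a vector of length at most $3$. Since $1+|W|\le K+2$ and $1+3N\le4N$, condition (S0) gives
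$$|D_XG|,\ |D_YG|,\ |V_X|,\ |V_Y|\le C_K/2,$$
$$|D_XG-V_X|\le\gamma C_K,\qquad|{-D_YG}-V_Y|\le\gamma C_K.$$
This proves (v). Let $\rho_R$ be a common nondecreasing modulus of continuity of $H_1,\dots,H_N,F$ on the closed balls of radius $R$ about the origin. In all five cases,
$$H(Y,-D_YG)-H(X,D_XG)\le\gamma+3\rho_{C_K}(\gamma C_K).$$
Since $C_K\ge1$, (vi) holds with $\omega_R(s)=s+3\rho_R(s)$. ∎

## 3. Proof of Theorem 1

We use constant slopes. Put $\xi=0$, $\lambda=F(0,0)$ and $q_j=\min\{0,\pi_j(0)\}$. Then
$$H_j(0,q_j)=H_j^-(0,q_j)=H_j^-(0,0)\le\lambda.\tag{2}$$
Put $p_i=0$ if $H_i(0,0)\ge\lambda$. Otherwise choose any $p_i>0$ with $H_i(0,p_i)\ge\lambda$. Conditions (S1) and (S2) follow from (2) and $A(0)\le\lambda$.

By (2), $F(0,q)=\lambda$. Either $\lambda=A(0)$, or $\lambda=H_i^-(0,0)\le H_i(0,0)$ for some $i$, and then $p_i=0$. In both cases $F(0,p)\ge\lambda$, which gives (S3).

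Now take
$$\Psi_{ij}(W)=p_i\,a-q_j\,b+\frac\gamma2|W|^2.$$
Condition (S0) holds with $L$ independent of $\gamma$. Since $p_i\ge0\ge q_j$, we have $\Psi_{ij}\ge\frac\gamma6(|z|+a+b)^2$ on $Q$. Lemma 4 therefore applies. The resulting $G$ also satisfies (ii) and (iv), with $g(r)=\gamma r^2/6$. ∎

## 4. Proof of Theorem 2

We first build a superlinear function $\Phi$, independent of $\gamma$. Its $b$-slope is large compared with its tangential slope, and its $a$-slope is large compared with both. This alone gives (S1) and (S2). To obtain (S3), we then correct the $b$-slope in a thin layer near $\{b=0\}$.

*Step 1: the function $\Phi$.* There is a convex nondecreasing $\kappa:[0,\infty)\to[1,\infty)$, constant on $[0,1]$, such that $\kappa(r)\ge r$ and, for all $i,j$,
$$H_i(\xi,s)\ge\max\{A(\xi)+1,\ H_j(\xi,t)\}\qquad\text{if }|\xi|,|t|\le r\text{ and }|s|\ge\kappa(r).\tag{3}$$
To construct it, use (H) to choose $M_n\ge n$ such that this inequality holds for $|\xi|,|t|\le n$ and $|s|\ge M_n$. Then put $\kappa(r)=M_2+\sum_{n\ge1}M_{n+2}\,(r-n)_+$.

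The set
$$\mathcal C=\{(\xi,\alpha,\beta)\in\mathbb R^{d+2}:\ \beta\ge\kappa(|\xi|),\ \ \alpha\ge\kappa(|\beta|)\}$$
is closed and convex. Its point of least norm is $P_0=(0,\alpha_0,\beta_0)$, where $\beta_0=\kappa(0)\ge1$ and $\alpha_0=\kappa(\beta_0)\ge\beta_0$. For $W\in\mathbb R^{d+2}$ define
$$\Phi(W)=\max_{P\in\mathcal C}\Big(P\cdot W-\tfrac12|P|^2\Big)+\tfrac12|P_0|^2.$$
Then $\Phi(0)=0$. The maximizer is the Euclidean projection $\Pi(W)$ of $W$ onto $\mathcal C$, and $\Pi$ is $1$-Lipschitz. The inequalities
$$\Pi(W)\cdot V\le\Phi(W+V)-\Phi(W)\le\Pi(W+V)\cdot V$$
show that $\Phi\in C^1$ and $\nabla\Phi=\Pi$. In particular, $\nabla\Phi\in\mathcal C$ and $|\nabla\Phi(W)|\le|P_0|+|W|$.

We need two lower bounds on $Q$. Testing the maximum with $P=(\xi,\alpha_0,\beta_0)$, $|\xi|\le1$, gives
$$\Phi(W)\ge\alpha_0a+\beta_0b+\tfrac12\min\{1,|z|^2\}.\tag{4}$$
Testing it with $P=(\xi,\kappa(\kappa(R)),\kappa(R))$, $|\xi|\le R$, gives
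$$\Phi(W)\ge g_0(|z|+a+b),\qquad g_0(r):=\sup_{R\ge0}\big(Rr-2\kappa(\kappa(R))^2\big).\tag{5}$$
The function $g_0$ is finite because $\kappa(R)\ge R$. It is nondecreasing, and $g_0(r)/r\to\infty$. Nothing so far depends on $\gamma$.

*Step 2: the corrector.* From now on write $(\xi,\alpha,\beta)=\nabla\Phi(W)$, and set
$$I_j(W)=\{s\in\mathbb R:\ H_j(\xi,s)<A(\xi)+\gamma\}.$$
By (H), this is a nonempty interval. By (3) with $r=|\xi|$, it is contained in $(-\beta,\beta)$. The sets
$$U_c=\{W\in\mathbb R^{d+2}:\ c_j-\beta(W)\in I_j(W)\text{ for all }j\},\qquad c\in\mathbb R^N,$$
are open and cover $\mathbb R^{d+2}$. If $W\in U_c$, then $0<c_j<2\beta(W)$ for all $j$.

Fix $c^1$ with $0\in U_{c^1}$. If $F(0,0)=A(0)$, then by (2) we may and do choose
$$c_j^1=\beta_0+\min\{0,\pi_j(0)\}\le\beta_0.\tag{6}$$

Take a smooth, locally finite partition of unity $(\chi_k)_{k\ge1}$ on $\mathbb R^{d+2}$, with each $\chi_k\ge0$ compactly supported in some $U_{c^k}$, and with $\chi_1=1$ near $0$. To arrange the last property, choose the cutoff $\chi_1$ first and multiply any partition subordinate to the cover by $1-\chi_1$.

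By (4), there is $\sigma\in(0,\gamma]$ such that $\Phi\ge\sigma$ on $Q\cap\{\chi_1\ne1\}$. Choose $\varepsilon_k>0$ with
$$\sum_k\varepsilon_k\,|c^k|\,\big(1+\|\nabla\chi_k\|_\infty\big)\le\sigma,$$
and define on $Q$
$$\Psi_{ij}(W)=\Phi(W)-\sum_kc_j^k\,\chi_k(W)\,\varepsilon_k\tanh(b/\varepsilon_k).$$
These functions are $C^1$, do not depend on $i$, and equal $\Phi$ on $\{b=0\}$. By the choice of the $\varepsilon_k$,
$$\Psi_{ij}\ge\Phi-\sigma,\qquad|\nabla\Psi_{ij}-(\xi,p_i,-q_j)|\le\sigma,\tag{7}$$
where
$$p_i=\alpha,\qquad q_j=-\beta+\sum_kc_j^k\,\chi_k\,\tanh'(b/\varepsilon_k).$$

*Step 3: the slope conditions.* Fix $W\in Q$. The number $m_j=\sum_k\chi_k\,(c_j^k-\beta)$ is a convex combination of points of $I_j(W)$, so it lies in $I_j(W)$. Since $c_j^k>0$ and $0<\tanh'\le1=\tanh'(0)$, we have
$$-\beta\le q_j\le m_j<\beta,\qquad\text{and }q_j=m_j\text{ if }b=0.$$

- **(S0)** holds with $L=|P_0|$, by (7) and $|(\xi,p_i,q_j)|\le|\nabla\Phi(W)|\le|P_0|+|W|$.
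- **(S1)** follows from (3) with $r=\beta$, because $|\xi|,|q_j|\le\beta$ and $\alpha\ge\kappa(\beta)$.
- **(S2)** is immediate if $q_j\le\pi_j(\xi)$, since then $H_j(\xi,q_j)=H_j^-(\xi,q_j)$. Otherwise $\pi_j(\xi)<q_j\le m_j$, so $H_j(\xi,q_j)\le H_j(\xi,m_j)<A(\xi)+\gamma$.
- **(S3)** holds because $b=0$ gives $q_j\in I_j(W)$ for all $j$. Hence $F(\xi,q)\le A(\xi)+\gamma\le F(\xi,p)+\gamma$.

*Step 4: conclusion.* At points of $Q$ where $\chi_1=1$, inequality (4) and $\tanh t\le t$ give
$$\Psi_{ij}\ge\alpha_0a+(\beta_0-c_j^1)\,b.\tag{8}$$
Since $c_j^1<2\beta_0\le\alpha_0+\beta_0$, it follows that $\Psi_{ii}(0,t,t)\ge0$ for small $t\ge0$.

Lemma 4 now gives $G$ with $G(0,0)=0$, (i), (iii), (v) and (vi). By (5) and (7), property (iv) holds with $g=g_0-1$. None of $g$, $C_K$, $\omega_R$ depends on $\gamma$.

Suppose $F(0,0)=A(0)$. Where $\chi_1=1$, we have $\Psi_{ij}\ge0$ by (6) and (8). Elsewhere in $Q$, we have $\Psi_{ij}\ge\Phi-\sigma\ge0$. So (ii) holds.

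In general, (4) and (7) give $G\ge-\gamma$, and $G+\gamma$ has all the required properties. ∎

## 5. Proof of Proposition 3

Let $G$ satisfy (i), (ii) and (iv). By (iv), the function $X\mapsto G(X,0)-2x$ attains its minimum over $J$ at some $\bar X$. By (ii), this minimum is at most $0$. If it equals $0$, take $\bar X=0$. In either case
$$g(\operatorname{dist}(\bar X,0))\le2\operatorname{dist}(\bar X,0),$$
so $\operatorname{dist}(\bar X,0)\le K$ for some $K$ depending only on $g$.

Suppose the minimum is negative. Then $\bar X\notin\Gamma$, because $G\ge0$. So $D_XG(\bar X,0)=(0,2)$, where $H_i$ vanishes. On the other hand, $F\ge2$ everywhere.

Suppose the minimum is $0$. Then $D_XG(0,0)=(0,p)$ with all $p_i\ge2$, so $F(D_XG(0,0))=2$. By (ii), $G(0,\cdot)$ is minimal at $0$. Thus $-D_YG(0,0)=(0,q)$ with all $q_j\le0$, and $F(-D_YG(0,0))\ge4$.

In both cases the left side of (vi) at $(\bar X,0)$ is at least $2$. A family as in the statement would therefore satisfy $\omega_{C_K}(\gamma C_K)\ge2$ for all $\gamma\in(0,1]$, with $C_K$ and $\omega_{C_K}$ fixed. This fails as $\gamma\to0$. ∎

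**Remark.** The construction of [IM] also needs a normalization at this point. In the example above, the function $G^0$ of [IM, Proposition 3.2] satisfies $G^0(0,Y)-G^0(0,0)=-(2-\sqrt2)\,y$ for $Y=(0,y)$ with $y>0$ small. So the bound $G^0\ge G^0(0,0)$ asserted there fails for these data. By Theorem 2, this does not affect the use of the vertex test function in the comparison principle.
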